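\documentclass[a4paper]{amsart}

\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{char}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}

\theoremstyle{definition}
\newtheorem{Rem}[Prop]{Remark}

\begin{document}

\title[Commutative parameter curves]{Tame bimodules with a
  commutative parameter curve: a proof by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Kussin determined, over an arbitrary field, the tame bimodules whose
  generic module has a commutative endomorphism ring. We give a short
  proof of this classification, including the inseparable cases in
  characteristic two. Starting from Ringel's description of the
  generic module, it uses only linear algebra in dimensions one and
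  two. It also yields equations for the function fields.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field the tubes of a connected tame
hereditary algebra are indexed by the projective line. Over other
fields a curve $\mathbb{X}$ appears which in general is
noncommutative~\cite{bgl:87}. Its function field $k(\mathbb{X})$ is
the skew field of endomorphisms of the generic
module~\cite{ringel:79,crawleyboevey:91b}, and $\mathbb{X}$ is called
commutative if $k(\mathbb{X})$ is.

For tame bimodules, Kussin decided when this happens:
in~\cite{kussin:09} for characteristic different from two, and
in~\cite[Thm.~6.1]{kussin:08} in general. The list consists of the
Kronecker bimodule, the skew fields of quaternions, and the field
extensions of degree four without a primitive element. His proof rests
on a criterion in terms of the multiplicities of the points of
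$\mathbb{X}$ and on a description of the commutative orbit
algebras~\cite[4.3.1, 4.3.5]{kussin:09}. Both belong to his theory of
tubular shifts and graded factorial coordinate rings. He obtains the
function fields from matrix calculations with an infinite series of
preprojective representations. Later work studies these curves through
orders over commutative curves~\cite{kussin:16,burban:24}, but we do
not know of an elementary proof of the classification in the
literature.

In this note we work with the generic module alone. The only result on
tame algebras which we quote is Ringel's theorem that this module is
unique and is a vector space over its endomorphism ring $E$, with
dimensions prescribed by the defect. That theorem holds whether or not
$E$ is commutative, and it also underlies the notions of function
field and rank in~\cite{kussin:08}. Being indecomposable, the generic
module cannot be defined over a proper skew subfield of $E$
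(Lemma~\ref{lem:key}). We use this observation
\begin{itemize}
\item to exclude all bimodules outside the list, by counting
  dimensions and by the Cayley--Hamilton theorem for $2\times 2$
  matrices;
\item to prove commutativity for the bimodules in the list, with one
  calculation for the quaternions in every characteristic and for the
  inseparable extensions;
\item to read off an equation for $k(\mathbb{X})$ from that
  calculation.
\end{itemize}
We need no points or multiplicities, no orbit algebras, no change of
the base field and no facts about curves of genus zero.

Several ingredients have older sources. Lemma~\ref{lem:key} is in the
spirit of Ringel's correspondence between such modules and
epimorphisms to simple artinian rings~\cite{ringel:79b}. Descriptions
of regular representations by modules over an affine algebra occur
in~\cite{dlabringel:78} for the real quaternions, and more generally
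in~\cite{dlab:83,crawleyboevey:91}. For quaternions, the formulae in
Proposition~\ref{prop:conic} express the classical splitting over the
function field of a conic~\cite{witt:35,amitsur:55}. The
classification and the equations are Kussin's; only the proof is
claimed here.

\section{The generic module}

Let $k$ be a field, and let $F$ and $G$ be finite dimensional division
algebras over $k$. Let $M={}_FM_G$ be a bimodule on which $k$ acts
centrally. We assume that $M$ is \emph{tame}, that is, its \emph{type}
$(\dim M_G,\dim{}_FM)$ is $(2,2)$, $(1,4)$ or $(4,1)$. We also assume
that $M$ has \emph{centre} $k$: if $f\in F$ and $g\in G$ satisfy
$fm=mg$ for all $m\in M$, then $f=g\in k$. We write $[X:k]$ for the
dimension of a $k$-vector space $X$.

A right module over
$\Lambda=\left(\begin{smallmatrix}G&0\\M&F\end{smallmatrix}\right)$,
or \emph{representation} of $M$, is a pair of vector spaces
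$(V_F,W_G)$ with a $G$-linear map $V\otimes_FM\rightarrow W$, written
$v\otimes m\mapsto vm$. Endomorphisms act from the left. A module is
\emph{generic} if it is indecomposable, of infinite dimension over
$k$, and of finite length over its endomorphism ring.

For a representation with finite dimensions $p=\dim V_F$ and
$q=\dim W_G$, the normalized \emph{defect} $\partial$ is $p-q$, $p-2q$
or $2p-q$ in type $(2,2)$, $(1,4)$ or $(4,1)$, respectively. (The
Euler form $[F:k]p^2-[M:k]pq+[G:k]q^2$ is a multiple of $\partial^2$.)

\begin{Thm}[{Ringel~\cite[Sec.~5 and p.~408]{ringel:79}}]
  \label{thm:ringel}
  Up to isomorphism, $\Lambda$ has exactly one generic module $Q$. The
  ring $E=\End(Q)$ is a skew field, and
  $\dim_E\Hom(P,Q)=-\partial(P)$ for each finitely generated
  projective module $P$.
\end{Thm}

See also~\cite[Prop.~1.8 and its proof]{angelerisanchez:13},
and~\cite{ahk:26} for a recent account of Ringel's theory. We fix the
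notation $Q=(V,W)$ and $E=\End(Q)=k(\mathbb{X})$. The projective
modules $P=(F,M)$ and $P=(0,G)$ give $\Hom(P,Q)=V$ and $W$,
respectively. Hence
\begin{equation}
  \label{eq:dim}
  (\dim_EV,\dim_EW)=
  \begin{cases}
    (1,1) & \text{in type }(2,2),\\
    (1,2) & \text{in type }(1,4),\\
    (2,1) & \text{in type }(4,1).
  \end{cases}
\end{equation}
Since $[Q:k]$ is infinite, so is $[E:k]$. Moreover, the map
$V\otimes_FM\rightarrow W$ is surjective, because a $G$-complement
$W'$ of its image gives a direct summand $(0,W')$ of $Q$.

If $M$ has type $(4,1)$, then the choice of a non-zero element of $M$
identifies $G$ with a subalgebra of $F$, and $M$ with ${}_FF_G$. The
dual bimodule ${}_GF_F$ has type $(1,4)$ and the same centre. The
usual reflection~\cite{dlabringel:76} allows us to pass to it.

\begin{Lem}\label{lem:dual}
  The tame bimodules ${}_FF_G$ and ${}_GF_F$ have isomorphic function
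  fields.
\end{Lem}
\begin{proof}
  The generic representation $Q$ of ${}_FF_G$ is a surjective
  $G$-linear map $\pi\colon V\rightarrow W$, where $V$ is an
  $F$-space. The inclusion $\ker\pi\rightarrow V$ is a representation
  $Q'$ of ${}_GF_F$. The endomorphisms of either one are the
  $F$-linear maps $V\rightarrow V$ which preserve $\ker\pi$. Thus
  $\End(Q')=E$. In particular $Q'$ is indecomposable. Its dimension is
  finite over $E$ and infinite over $k$, so it is generic.
\end{proof}

From now on let $M$ have type $(2,2)$ or $(1,4)$, and fix
$0\neq v\in V$. Then $V=Ev$. For a skew subfield $K\subseteq E$ we
denote by $KvM$ the $K$-span of $vM$ in $W$. By the surjectivity noted
above, $EvM=W$.

\begin{Lem}\label{lem:key}
  Let $K$ be a skew field with $k\subseteq K\subseteq E$ and
  $vF\subseteq Kv$.

  \textnormal{(1)} If $\dim_KKvM\leq\dim_EW$, then $K=E$.

  \textnormal{(2)} If $[K:k]$ is finite, then $\dim_KKvM>\dim_EW$.
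\end{Lem}
\begin{proof}
  (1) The pair $U=(Kv,KvM)$ is a $K$-$\Lambda$-subbimodule of $Q$. It
  spans $Q$ over $E$, and $\dim_KU\leq\dim_EQ$. Hence multiplication
  $E\otimes_KU\rightarrow Q$ is an isomorphism of
  $E$-$\Lambda$-bimodules. As a $\Lambda$-module, $Q$ is therefore a
  direct sum of copies of $U$, indexed by a basis of the right
  $K$-space $E$. Since $Q$ is indecomposable, $K=E$.

  (2) This follows from (1), as $[E:k]$ is infinite.
\end{proof}

\section{The $(2,2)$-case}

\begin{Prop}\label{prop:2-2}
  Let $M$ have type $(2,2)$. Then $E$ is commutative if and only if
  $F=G=k$, that is, $M=k\oplus k$. In this case $E$ is a rational
  function field $k(t)$.
\end{Prop}
\begin{proof}
  Choose $0\neq w\in vM$, so that $W=Ew$ by~\eqref{eq:dim}. The rules
  $vf=\lambda(f)v$ and $wg=\mu(g)w$ define embeddings of $k$-algebras
  $\lambda\colon F\rightarrow E$ and $\mu\colon G\rightarrow E$.

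  Assume that $E$ is commutative. Then $g\in G$ acts on all of $W$ as
  the scalar $\mu(g)$, and so
  \begin{equation}
    \label{eq:scalars}
    v(fmg)=\lambda(f)\mu(g)\,vm\qquad(f\in F,\ m\in M,\ g\in G).
  \end{equation}
  Thus $vM$ is a vector space over the subfield $K$ generated by
  $\lambda(F)$ and $\mu(G)$, which is finite over $k$. By
  Lemma~\ref{lem:key}~(2) its dimension is at least two. Hence
  $$2[K:k]\leq[vM:k]\leq[M:k]=2[F:k]=2[G:k].$$
  It follows that $\lambda(F)=K=\mu(G)$ and that $m\mapsto vm$ is
  injective. Given $f\in F$, choose $g\in G$ with $\mu(g)=\lambda(f)$.
  Then~\eqref{eq:scalars} yields $fm=mg$ for all $m\in M$, whence
  $f\in k$. So $F=k$, and then also $G=k$.

  Conversely, let $M=k\oplus k$. Then $vM=kw+ktw$ for some $t\in E$,
  and Lemma~\ref{lem:key}~(1) shows that the subfield $k(t)$ equals
  $E$. Since $[E:k]$ is infinite, $t$ is transcendental.
\end{proof}

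\section{The $(1,4)$-case}

In this section $M$ has type $(1,4)$. After choosing a non-zero
element of $M$ we have $M={}_FG_G$, where $F$ is a subalgebra of $G$
and $[G:k]=4[F:k]$. The map $V\rightarrow W$ given by the element
$1\in M$ is $E$-linear and $F$-linear. Its image generates $W$ over
$G$, so it is non-zero, and hence injective. We regard it as an
inclusion. Thus $W$ is a plane over $E$ on which $G$ acts from the
right, $v$ is a non-zero vector in $W$, and $vM=vG$. The map
$G\rightarrow vG$, $g\mapsto vg$, is bijective. By a \emph{line} we
mean a one-dimensional $E$-subspace of $W$.

\begin{Lem}\label{lem:lines}
  We have $Ev\cap vG=vF$. Consequently, $[L\cap vG:k]\leq[F:k]$ for
  every line $L$.
\end{Lem}
\begin{proof}
  The set $D=\{g\in G\mid vg\in Ev\}$ is a subalgebra of $G$, hence a
  division algebra, and it contains $F$. The rule $vd=\lambda(d)v$
  defines an embedding $\lambda\colon D\rightarrow E$. For
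  $K=\lambda(D)$ we have $Kv=vD\supseteq vF$ and $KvG=vG$.
  Lemma~\ref{lem:key}~(2) gives
  $$4[F:k]=[vG:k]>2[K:k]=2[D:k].$$
  Since $[D:k]$ is a multiple of $[F:k]$, we obtain $D=F$. Finally, if
  a line $L$ contains an element $vg\neq 0$, then $L=Evg$, and
  $L\cap vG=(Ev\cap vG)g=vFg$.
\end{proof}

\begin{Prop}\label{prop:necessary}
  Assume that $E$ is commutative. Then

  \textnormal{(1)} $F=k$;

  \textnormal{(2)} there is no $g\in G$ with $G=k[g]$.
\end{Prop}
\begin{proof}
  (1) Let $f\in F$, and write $vf=ev$ with $e\in E$. Since $E$ is
  commutative, the map $\varphi\colon W\rightarrow W$,
  $w\mapsto wf-ew$, is $E$-linear. It satisfies
  $$\varphi(vg)=v(gf-fg)\qquad(g\in G).$$
  In particular $\varphi(v)=0$ and $\varphi(vG)\subseteq vG$. Suppose
  that $\varphi\neq 0$. Then its kernel and its image are lines. By
  Lemma~\ref{lem:lines}, the kernel and the image of the restriction
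  $vG\rightarrow vG$ both have $k$-dimension at most $[F:k]$. This
  contradicts $[vG:k]=4[F:k]$. Hence $\varphi=0$, and $f$ commutes
  with all $g\in G$. As $M$ has centre $k$, we get $f\in k$.

  (2) Let $g\in G$, and let $T^2-\alpha T+\beta\in E[T]$ be the
  characteristic polynomial of its action on $W$. The eigenvalues are
  roots of the minimal polynomial of $g$ over $k$. So
  $K=k(\alpha,\beta)$ is finite over $k$. By the Cayley--Hamilton
  theorem all the vectors $vg^n$ $(n\geq 0)$ lie in $Kv+Kvg$. If
  $G=k[g]$, then $\dim_KKvG\leq 2$, contrary to
  Lemma~\ref{lem:key}~(2).
\end{proof}

\begin{Prop}\label{prop:conic}
  Assume that $F=k$ and that $G$ has a $k$-basis $1$, $x$, $y$, $xy$
  with
  \begin{equation}
    \label{eq:relations}
    x^2=\epsilon x+a,\qquad y^2=c,\qquad xy+yx=\epsilon y
  \end{equation}
  for some $a$, $c$, $\epsilon\in k$. Then $E$ is commutative. More
  precisely, it is the field of fractions of
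  $$k[S,T]/(S^2+\epsilon ST-aT^2-c).$$
\end{Prop}
\begin{proof}
  By Lemma~\ref{lem:lines} the vectors $v$ and $w=vx$ form an
  $E$-basis of $W$. Write
  $$vy=sv+tw\qquad(s,\,t\in E).$$
  From~\eqref{eq:relations} we obtain $wx=av+\epsilon w$, and then
  \begin{align*}
    wy&=\epsilon\,vy-(vy)x=(\epsilon s-at)v-sw,\\
    cv&=(vy)y=s(vy)+t(wy)=(s^2+\epsilon ts-at^2)v+(st-ts)w.
  \end{align*}
  Comparing coefficients in the last line gives
  \begin{equation}
    \label{eq:conic}
    st=ts\qquad\text{and}\qquad s^2+\epsilon st-at^2=c.
  \end{equation}
  So $s$ and $t$ generate a commutative subfield $K=k(s,t)$ of $E$.
  The vectors $v$, $vx$, $vy$ and $vxy=wy$ all lie in $Kv+Kw$. Hence
  $K=E$ by Lemma~\ref{lem:key}~(1).

  It remains to determine the kernel $\mathfrak{p}$ of the map
  $k[S,T]\rightarrow E$ with $S\mapsto s$, $T\mapsto t$. This prime
  ideal contains $h=S^2+\epsilon ST-aT^2-c$. It is not maximal, since
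  $[E:k]$ is infinite, and therefore it has height one. The quadratic
  part of $h$ is irreducible, because $S^2+\epsilon S-a$ is the
  minimal polynomial of the element $-x$ of the division algebra $G$.
  So $h$ is irreducible, and $\mathfrak{p}=(h)$.
\end{proof}

\begin{Rem}
  Replace~\eqref{eq:relations} by $x^2=a$, $y^2=c+bx$ and $xy=yx$,
  where $b\in k$. The same calculation shows that $E$ is generated, as
  a skew field over $k$, by elements $s$ and $t$ with $st+ts=b$ and
  $s^2+at^2=c$. Up to the sign of $t$, these are the relations
  in~\cite[Thm.~5.1~(3)]{kussin:08}.
\end{Rem}

\section{The commutative case}

We now put the cases together.

\begin{Thm}[{Kussin~\cite[Thm.~6.1]{kussin:08}}]\label{thm:main}
  Let $k$ be any field and $M$ a tame bimodule with centre $k$. The
  function field $k(\mathbb{X})$ of its curve is commutative if and
  only if $M$ or its dual is one of the following:
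  \begin{itemize}
  \item[(i)] the Kronecker bimodule $k\oplus k$;
  \item[(ii)] ${}_kG_G$ for a quaternion division algebra $G$ over
    $k$;
  \item[(iii)] ${}_kG_G$ for a field extension $G/k$ of degree four
    without a primitive element.
  \end{itemize}
  In case \textnormal{(iii)} we have $\ch k=2$ and
  $G=k(\sqrt{a},\sqrt{c})$ for some $a$, $c\in k$.
\end{Thm}

Cases (ii) and (iii) have a common description, which is a standard
piece of algebra.

\begin{Lem}\label{lem:algebras}
  Let $G$ be a division algebra of dimension four over $k$. Then
  $G\neq k[g]$ holds for all $g\in G$ if and only if $G$ is as in
  \textnormal{(ii)} or \textnormal{(iii)}. In both cases $G$ has a
  basis $1$, $x$, $y$, $xy$ satisfying~\eqref{eq:relations}. In case
  \textnormal{(iii)} we have $\ch k=2$ and $\epsilon=0$.
\end{Lem}
\begin{proof}
  Let $G$ be noncommutative. Then no single element generates $G$. The
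  dimension of $G$ over its centre is a square greater than one, so
  the centre is $k$ and $G$ is a quaternion algebra. Its usual
  presentation~\cite[\S 2.C]{kmrt:98} is~\eqref{eq:relations}, with
  $\epsilon=0$ if $\ch k\neq 2$ and $\epsilon=1$ if $\ch k=2$.

  For commutative $G$ the condition is just (iii). Assume that it
  holds. Then every $z\in G$ has degree at most two, that is,
  $z^2\in k+kz$. Choose $x\in G\setminus k$ and
  $y\in G\setminus k(x)$. Then $1$, $x$, $y$, $xy$ is a basis, and
  $x^2=\alpha x+a$, $y^2=\beta y+c$ with $\alpha$, $\beta$, $a$,
  $c\in k$ and $ac\neq 0$. The element
  $$(xy)^2=ac+\alpha c\,x+a\beta\,y+\alpha\beta\,xy$$
  lies in $k+kxy$, so $\alpha=\beta=0$. The element
  $(x+y)^2=a+c+2xy$ lies in $k+k(x+y)$, so $\ch k=2$.
  Thus~\eqref{eq:relations} holds with $\epsilon=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:dual} we may assume that $M$ has type $(2,2)$ or
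  $(1,4)$. The first type is settled by Proposition~\ref{prop:2-2}.
  Let $M={}_FG_G$ have type $(1,4)$. If $E=k(\mathbb{X})$ is
  commutative, then Proposition~\ref{prop:necessary} and
  Lemma~\ref{lem:algebras} show that we are in case (ii) or (iii).
  Conversely, in these cases $E$ is commutative by
  Lemma~\ref{lem:algebras} and Proposition~\ref{prop:conic}. The last
  assertion is contained in Lemma~\ref{lem:algebras}.
\end{proof}

\begin{Rem}
  Propositions~\ref{prop:2-2} and~\ref{prop:conic} give the function
  field in all three cases. We also recover the observation
  from~\cite{kussin:08} that (iii) does not lead to a Brauer--Severi
  curve. In that case~\eqref{eq:conic} shows that the non-zero element
  $s\otimes 1+t\otimes x+1\otimes y$ of $E\otimes_kG$ has square
  $s^2+at^2+c=0$. So $E$ is not separable over $k$, and it cannot be
  the function field of a smooth curve.
\end{Rem}

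\end{document}
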